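\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Proposition}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[teo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sharp growth for a nonlocal competition system]{The sharp growth of positive solutions to a nonlocal elliptic system with strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terracini and Vita proved that the positive entire solutions to
\[
-(-\Delta)^su=uv^2,\qquad -(-\Delta)^sv=vu^2\qquad\text{in }\R^N
\]
grow at most like $|x|^{2s}$, and that the exponent cannot be lowered. We show that their maximal size has a logarithmic correction. For all $N\ge2$ and $s\in(0,1)$, the largest possible mean of $u+v$ over $B_R$, given $u(0)+v(0)=1$, is comparable to $R^{2s}/\log R$. For each single solution this mean is $o(R^{2s}/\log R)$, and the extension to the half space is $o(|z|^{2s})$. When $N\geq3$ neither of these two statements admits any rate, and the critical growth rate $2s$ is attained. The extremal solutions are equivariant under a screw motion with a Liouville angle.
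\end{abstract}

\maketitle

\section{Introduction and main results}

We study how fast the positive entire solutions to
\begin{equation}\label{S}
-(-\Delta)^su=uv^2,\qquad -(-\Delta)^sv=vu^2,\qquad u,v>0\ \text{ in }\R^N
\end{equation}
can grow. Here $N\ge2$, $s\in(0,1)$, and $u,v$ are $C^2$ functions, integrable against $(1+|x|)^{-N-2s}$. The system describes the blow-up of strongly competing fractional densities near their interface \cite{TVZ1,TVZ2}. For $s=1$ it has solutions of arbitrarily high polynomial growth \cite{BTWW,SZ2} and of exponential growth \cite{SZ1}. For $s<1$, on the contrary, positivity limits the growth.

Set $a=1-2s$, $L_au=-\operatorname{div}(y^a\nabla u)$ and $-\partial_y^au=\lim_{y\to0^+}y^a\partial_yu$. By \cite{CaS}, the Poisson integrals
\[
P[u](x,y)=p_{N,s}\int_{\R^N}\frac{y^{2s}\,u(\xi)}{(|x-\xi|^2+y^2)^{(N+2s)/2}}\dd\xi
\]
of a solution to \eqref{S} solve the extension problem\footnote{We write $z=(x,y)\in\R^N\times(0,\infty)$. The ball of $\R^N$, the upper half ball and the upper half sphere of radius $r$ about the origin are $B_r$, $B_r^+$ and $\partial^+B_r^+$. Functions and their traces have the same name. The constants $c,C>0$ depend only on $N$ and $s$ unless stated otherwise, and $f\asymp g$ means $cf\le g\le Cf$. We normalize $(-\Delta)^s$ so that $(-\Delta)^su=\partial_y^aP[u]$; another normalization multiplies all solutions by a fixed constant.}
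\begin{equation}\label{E}
\begin{cases}
L_au=L_av=0&\text{in }\R^{N+1}_+,\\
u,v>0&\text{in }\overline{\R^{N+1}_+},\\
-\partial_y^au=uv^2,\quad-\partial_y^av=vu^2&\text{on }\partial\R^{N+1}_+ .
\end{cases}
\end{equation}
Solutions to \eqref{E} are weak solutions which are continuous up to the boundary and belong locally to the Sobolev space $H^{1;a}$ with weight $y^a$. Both problems are invariant under $U\mapsto t^sU(t\,\cdot)$, where $U=(u,v)$. We measure growth as in \cite{TV}.

\begin{Definition}
Let $H(r)=r^{-N-a}\int_{\partial^+B_r^+}y^a|U|^2$. A solution to \eqref{E} has \emph{growth rate} $d$ if $H(r)=r^{2d+o(1)}$ as $r\to\infty$. The growth rate of a solution to \eqref{S} is that of its Poisson integral.
\end{Definition}

Wang and Wei \cite{WW} showed that every solution to \eqref{E} has polynomial growth. Terracini and Vita \cite[Theorems 1.2 and 1.3]{TV} proved that
\begin{equation}\label{TVbound}
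u(z)+v(z)\le K(1+|z|^2)^s,
\end{equation}
with $K$ depending on the solution, and constructed solutions with growth rates $d(k)<2s$ converging to $2s$. To our knowledge these are the best results available. They do not decide whether \eqref{S} has a solution with growth rate $2s$, nor whether $|x|^{2s}$ is the right order of magnitude.

At the rate $2s$ the two problems have to be distinguished. Indeed, for $A,B>0$ the pair
\begin{equation}\label{explicit}
\Big(A+\frac{AB^2}{2s}y^{2s},\ B+\frac{BA^2}{2s}y^{2s}\Big)
\end{equation}
solves \eqref{E}, while its trace does not solve \eqref{S}. Our first, elementary, result makes \eqref{TVbound} uniform and separates the two problems.

\begin{teo}\label{T1}
Let $(u,v)$ solve \eqref{E} and let $M=u(0)+v(0)$. Then
\begin{equation}\label{universal}
u(z)+v(z)\le C\big(M+M^3|z|^{2s}\big).
\end{equation}
There are $\alpha,\beta\ge0$ such that $u=\alpha y^{2s}+o(|z|^{2s})$ and $v=\beta y^{2s}+o(|z|^{2s})$ as $|z|\to\infty$. The traces solve \eqref{S} if and only if $\alpha=\beta=0$.
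\end{teo}

By \eqref{explicit}, the bound \eqref{universal} is optimal. On $\R^N$, however, it can be improved by a logarithm. This is our main estimate.

\begin{teo}\label{T2}
Let $(u,v)$ solve \eqref{S}, with $u(0)+v(0)=1$, and let $\gamma=\frac{1+2s}{N+2s}$. For every $R\ge2$,
\begin{equation}\label{main}
\frac1{|B_R|}\int_{B_R}(u+v)\le C\,\frac{R^{2s}}{\log R},
\qquad
\sup_{B_R}\,(u+v)\le C\,\frac{R^{2s}}{(\log R)^{\gamma}}.
\end{equation}
For each fixed solution, $C$ can be replaced in both bounds by $o(1)$ as $R\to\infty$.
\end{teo}

The first bound in \eqref{main} is sharp in every dimension and at every large scale.

\begin{teo}\label{T3}
For $N\ge2$, $s\in(0,1)$ and $R\ge R_0(N,s)$, there is a solution to \eqref{S} with $u(0)+v(0)=1$ and
\[
\frac1{|B_R|}\int_{B_R}(u+v)\ge c\,\frac{R^{2s}}{\log R}.
\]
\end{teo}

From dimension three on, a single solution can be almost extremal at infinity.

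\begin{teo}\label{T4}
Let $N\ge3$, $s\in(0,1)$, and let $\eps(r)$ be any positive nonincreasing function tending to $0$ as $r\to\infty$. There is a solution to \eqref{S} with growth rate exactly $2s$ such that
\[
\lim_{y\to\infty}\frac{P[u+v](0,y)}{\eps(y)\,y^{2s}}=\infty,
\qquad
\limsup_{R\to\infty}\ \frac{\log R}{\eps(R)\,R^{2s}}\cdot\frac1{|B_R|}\int_{B_R}(u+v)=\infty .
\]
\end{teo}

Two questions are not settled here. We do not know whether Theorem \ref{T4} holds for $N=2$. Nor do we know the best power of the logarithm in the pointwise bound of \eqref{main}; by our results it lies in $[\gamma,1]$.

Section \ref{sec:upper} contains the upper bounds. As in \cite{TV,WW} we start from Almgren's formula, but we keep track of the difference between $2s$ and the frequency, by means of an energy of the type introduced by Weiss \cite{We}. This deficit is monotone, which produces the logarithm, and we prove that it controls the traces. The delicate point is to exclude that one component is much smaller than the other. This is related to the problem of self-segregation discussed in \cite{TVZ2,TZ}.

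Sections \ref{sec:equiv} and \ref{sec:crit} contain the examples. We use equivariant minimization, as in \cite{BTWW,SZ2,TV}, but for Theorem \ref{T4} the components are exchanged by an irrational screw motion. Over long ranges of scales such a motion acts like a rotation of finite order, the orders being given by the continued fraction of the angle. We borrow this geometric fact from the study of Margulis cusps, see \cite{EZ}. Continuous screw symmetry was used for the fractional Allen--Cahn equation in \cite{CDP}.

\section{Upper bounds for positive solutions}\label{sec:upper}

\subsection{Poisson representation and linear estimates}
We use the following known facts.
\begin{enumerate}
\item[(F1)] A nonnegative weak subsolution $f$ of $\operatorname{div}(|y|^a\nabla f)=0$ in $\{|z|<2\}$ satisfies $\sup_{|z|<1}f\le C\int_{|z|<2}|y|^af$. Nonnegative solutions in $\R^{N+1}$ are constant \cite{FKS}.
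\item[(F2)] If $f\ge0$, $L_af=0$ in $B_4^+$, and $-\partial^a_yf=Vf$ on $B_4$ with $|V|\le K$, then $\sup_{B_1^+}f$ and a H\"older norm of $f$ in $B_1^+$ are at most $C(K)\inf_{B_1^+}f$. Where the equations in \eqref{E} hold, the trace of $U$ is smooth, and $\nabla_xU$ and $y^a\partial_yU$ are continuous up to the boundary \cite[Section 4]{CbS}.
\item[(F3)] A nonnegative $L_a$-harmonic function in $\R^{N+1}_+$ which vanishes continuously on the boundary is a multiple of $y^{2s}$ \cite{WZ}.
\end{enumerate}

Let $\cS$ be the class of nonnegative $u\in H^{1;a}_{loc}(\overline{\R^{N+1}_+})$ whose even reflection is a weak subsolution, and which satisfy $u=\alpha y^{2s}+P[u]$ for some $\alpha\ge0$. The components of a solution to \eqref{E} belong to $\cS$. Indeed, the maximum principle gives $P[\varphi]\le u$ for all $\varphi\in C_c(\R^N)$ with $0\le\varphi\le u$. Hence $P[u]\le u$, and (F3) applies to $u-P[u]$. We call $\alpha$ and $\beta$ the coefficients of $u$ and $v$.

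For $u\in\cS$ define
\[
\ell_u(r)=\frac{u(0,r)}{r^{2s}},\qquad m_u(r)=\frac1{r^{N+2s}}\int_{B_r}u,\qquad T_u(r)=r\int_r^\infty m_u(\rho)\frac{\dd\rho}{\rho^2}.
\]
Thus $T_u(r)$ is an average of $m_u$ over $[r,\infty)$, and
\[
\ell_u(r)=\alpha+p_{N,s}\int_{\R^N}\frac{u(\xi)\dd\xi}{(r^2+|\xi|^2)^{(N+2s)/2}},\qquad T_u(r)\asymp\int_{\R^N}\frac{r\,u(\xi)\dd\xi}{(r+|\xi|)^{N+2s+1}}.
\]
It follows that $\ell_u$ decreases to $\alpha$ and that
\begin{equation}\label{basic}
m_u\le CT_u,\qquad 0\le-r\ell_u'\le CT_u,\qquad T_u\le C(\ell_u-\alpha).
\end{equation}
We sometimes centre these quantities at another point of $\R^N$, without changing the notation. Doubling $r$, or moving the centre by at most $r$, changes $\ell_u$ and $T_u$ by a bounded factor. Finally, since $y^a\nabla(y^{2s})$ is the constant vector $(0,2s)$,
\begin{equation}\label{null}
\int_{\R^{N+1}_+} y^a\nabla(y^{2s})\cdot\nabla f=-2s\int_{\R^N}f
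\end{equation}
for every $f\in H^{1;a}$ with bounded support.

\begin{Lemma}\label{lin}
Let $u\in\cS$ and $\nu=2s/(N+2s)$.
\begin{enumerate}
\item[(i)] $c\,y^{2s}\ell_u(r)\le u\le Cr^{2s}\ell_u(r)$ in $B_r^+$.
\item[(ii)] The function $\hat u=u-\ell_u(r)y^{2s}$ satisfies
\[
\int_{B_{20r}^+}y^a|\hat u|\le Cr^{N+2}T_u(r),\qquad\int_{B_{20r}^+}y^a\hat u^2\le Cr^{N+2+2s}\ell_u(r)^{1-\nu}T_u(r)^{1+\nu}.
\]
\item[(iii)] The coefficient $b_u(r)=\int_{\partial^+B_r^+}yu\big/\int_{\partial^+B_r^+}y^{1+2s}$ satisfies $b_u\asymp\ell_u$ and $rb_u'=-c_0m_u$, with $c_0=c_0(N,s)>0$.
\item[(iv)] If $u_n\in\cS$ and $u_n(0,1)$ is bounded, a subsequence converges to some $u\in\cS$ weakly in $H^{1;a}_{loc}$ and in $C^1_{loc}(\{y>0\})$. The traces converge in $L^p_{loc}$ for all $p<\infty$, and $T_{u_n}\to T_u$ pointwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i) and (ii) we may take $r=1$. The lower bound in (i) is read off the Poisson kernel. For each $K$ we have
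\begin{equation}\label{kernel}
\int_{B_K^+}y\,|z-(\xi,0)|^{-N-2s}\dd z\le C(K)(1+|\xi|)^{-N-2s}.
\end{equation}
Hence $\int_{B_2^+}y^au\le C\ell_u(1)$, and (F1) gives the upper bound.

(ii) Write $\ell=\ell_u(1)$ and $T=T_u(1)$; we may assume $T>0$. Expanding the kernel for $|\xi|\ge60$ gives
\[
\hat u=P[u\mathbf 1_{B_{60}}]+O(T)\,y^{2s}\qquad\text{in }B_{30}^+ .
\]
The first bound follows from \eqref{kernel}. Also, $|\hat u|\le CTy^{-N}$ in $B^+_{30}$. Choose $\rho\le1$ with $\rho^{N+2s}\asymp T/\ell$. Then $|\hat u|\le C\ell\rho^{2s}$ for $y\ge\rho$. For $y<\rho$ and $|x|<20$, part (i) centred at $x$ gives $u(x,y)\le Cu(x,\rho)\le C\ell\rho^{2s}$. So $|\hat u|\le C\ell^{1-\nu}T^\nu$ in $B_{20}^+$, and the second bound follows from the first.

(iii) The first claim follows from (i). Let $\zeta$ be a radial cut-off. We test $L_au=0$ with $\zeta y^{2s}$ and subtract \eqref{null} with $f=\zeta u$. For almost every $r$ this gives
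\begin{equation}\label{green}
\int_{\partial^+B_r^+}y\Big(\partial_ru-\frac{2s}ru\Big)=-2s\int_{B_r}u,
\end{equation}
which is the second claim.

(iv) Compactness follows from (i), Caccioppoli's inequality and the compactness of the trace operator. For $L\ge2$ and $|z|\le L/2$ we have $u_n=P[u_n\mathbf 1_{B_L}]+\alpha_{n,L}y^{2s}(1+O(|z|/L))$, with $\alpha_{n,L}\geq0$ uniformly bounded. Letting $n\to\infty$ and then $L\to\infty$, we find $u\in\cS$. The contribution of $\{|\xi|>L\}$ to $T_{u_n}(r)$ is $O(r/L)$, uniformly in $n$.
\end{proof}

For a pair $U=(u,v)$ we set
\[
\ell=\ell_u+\ell_v,\quad m=m_u+m_v,\quad T=T_u+T_v,\quad\tau=T/\ell,\quad M=u(0)+v(0).
\]
By \eqref{basic} and Lemma \ref{lin}(i), $\tau\le C$ and $r^{2s}\ell(r)\ge cM$.

Let $U$ solve \eqref{E}, and let $\hat U=U-(\mu_u,\mu_v)y^{2s}$ with constants $\mu_u,\mu_v$. Testing with $\zeta\hat U$, where $\zeta$ is Lipschitz with bounded support, and using \eqref{null}, we get
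\begin{equation}\label{energy}
\int y^a\nabla\hat U\cdot\nabla(\zeta\hat U)+2\int_{\R^N}\zeta u^2v^2=2s\int_{\R^N}\zeta(\mu_uu+\mu_vv).
\end{equation}
If $|\mu_u-\ell_u(r)|+|\mu_v-\ell_v(r)|\le CT(r)$, then Lemma \ref{lin}(ii) and \eqref{energy}, with $\zeta$ the square of a cut-off, give
\begin{equation}\label{cacc}
\begin{gathered}
\int_{B_{20r}^+}y^a|\hat U|^2\le Cr^{N+2+2s}\,\tau(r)^{1+\nu}\ell(r)^2,\\
\int_{B_{10r}^+}y^a|\nabla\hat U|^2+\int_{B_{10r}}u^2v^2\le Cr^{N+2s}\,\tau(r)\ell(r)^2 .
\end{gathered}
\end{equation}

\begin{Lemma}\label{harn}
Let $u,v\in\cS$ be positive and solve the equations in \eqref{E} in $B_{4r}^+$ and on $B_{4r}$. If $r\le M^{-1/s}$, then $r^{2s}\ell(r)\le CM$.
\end{Lemma}

\begin{proof}
If $\rho\le r$ and $\rho^{3s}\ell(\rho)\le1$, then $\rho^{2s}(u^2+v^2)\le C$ on $B_{4\rho}$ by Lemma \ref{lin}(i), and (F2) gives $\rho^{2s}\ell(\rho)\le CM$. This proves the lemma if $r^{3s}\ell(r)\le1$. Otherwise $\rho^{3s}\ell(\rho)=1$ for some $\rho<r$, by continuity. Then $\rho^{-s}\le CM\le Cr^{-s}$, so $r\le C\rho$ and $r^{2s}\ell(r)\le C\rho^{2s}\ell(\rho)\le CM$.
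\end{proof}

\subsubsection{Proof of Theorem \ref{T1}}
By Lemma \ref{harn}, $\ell(r)\le CM^3$ for $r\ge M^{-1/s}$. Lemma \ref{lin}(i) with $r=\max\{|z|,M^{-1/s}\}$ gives \eqref{universal}. In the proof of Lemma \ref{lin}(ii) we saw that $|u-\ell_u(r)y^{2s}|\le Cr^{2s}\ell_u^{1-\nu}T_u^\nu$ in $B_r^+$. Since $\ell_u\to\alpha$ and $T_u\to0$, the expansion of $u$ follows, and likewise that of $v$. Finally, the boundary conditions read $(-\Delta)^su+uv^2=2s\alpha$ and $(-\Delta)^sv+vu^2=2s\beta$. \qed

\subsection{The frequency deficit}
Let $U$ solve \eqref{E}, and set
\[
G(r)=r^{2s-N}\int_{B_r}u^2v^2,\qquad E(r)=r^{2s-N}\int_{B_r^+}y^a|\nabla U|^2+G(r).
\]
The equations and the Pohozaev identity \cite[Lemma 3.1]{WW} give
\[
rH'=2(E+G),\qquad rE'=2r^{2-N-a}\int_{\partial^+B_r^+}y^a|\partial_rU|^2+2sG .
\]
We introduce the deficit $\delta=2s-E/H$, together with
\[
h=r^{-4s}H,\qquad I=r^{-4s}G,\qquad w=\delta h,\qquad\dot U=z\cdot\nabla U-2sU .
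\]
Direct computation, with the Cauchy--Schwarz inequality for the first relation, yields
\begin{equation}\label{mono}
-r\delta'\ge\frac{2sI}h,\qquad rh'=2(I-w),\qquad-rw'=\frac2{r^{N+1+2s}}\int_{\partial^+B_r^+}y^a|\dot U|^2+6sI .
\end{equation}
So $\delta$ and $w$ are nonincreasing. By Lemma \ref{lin}(i), $h\asymp\ell^2$ is bounded at infinity, which forces $\delta\ge0$. Since $\delta\le2s$, we get $\int_0^\infty(I/h)\dd r/r\le1$, and therefore
\begin{equation}\label{ode}
\ell(R)\asymp\ell(r)\exp\Big(-\int_r^R\delta(\rho)\frac{\dd\rho}\rho\Big)\qquad\text{for }0<r\le R .
\end{equation}

\begin{Proposition}\label{key}
Every solution to \eqref{E} satisfies $\ell_uT_u+\ell_vT_v\le C\delta\ell^2$ at all radii.
\end{Proposition}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(B_2^+\setminus B_1^+,y^a\dd z)$ and let $U_r(z)=r^{-2s}U(rz)$. We decompose each component orthogonally:
\[
U_r=A(r)y^{2s}+U_r^\perp,\qquad A=(A_u,A_v).
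\]
Here $A_u(r)$ is an average of $b_u(r\rho)$ over $\rho\in[1,2]$ with a fixed weight. By Lemma \ref{lin}(iii), $A_u\asymp\ell_u$ is nonincreasing. As $m_u(\rho)\ge cm_u(r)$ for $r\le\rho\le4r$, we also have $m_u(r)\le C(A_u(r)-A_u(2r))$. Hence
\[
A_u(r)T_u(r)\le C\sum_{j\ge0}2^{-j}A_u(r)m_u(2^jr)\le C\sum_{j\ge0}2^{-j}\big(A_u(r)^2-A_u(2^{j+1}r)^2\big).
\]
Put $D(r)=|A(r)|^2-|A(2r)|^2$ and $D^*(r)=\sup_{\rho\ge r}D(\rho)<\infty$. Adding the two components, we obtain
\begin{equation}\label{Dstar}
(\ell_uT_u+\ell_vT_v)(r)\le C\sum_{j\ge0}2^{-j}(j+1)D^*(r)\le CD^*(r).
\end{equation}
By Lemma \ref{lin}(ii) and \eqref{basic}, this gives $\|U_r^\perp\|^2+\|U_{2r}^\perp\|^2\le CD^*(r)$. The last two relations in \eqref{mono} give
\[
\|U_r\|^2-\|U_{2r}\|^2\le Cw(r),\qquad\|U_{2r}-U_r\|^2\le Cw(r).
\]
Consequently
\[
\|y^{2s}\|^2D(r)=\|U_r\|^2-\|U_{2r}\|^2+\|U_{2r}^\perp\|^2-\|U_r^\perp\|^2\le Cw(r)+C\sqrt{w(r)D^*(r)} .
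\]
The right side is nonincreasing, so $D$ can be replaced by $D^*$ on the left. Thus $D^*\le Cw\le C\delta\ell^2$, and \eqref{Dstar} concludes the proof.
\end{proof}

\subsection{Comparison of the two components}
Proposition \ref{key} says little about $T_v$ when $\ell_v$ is much smaller than $\ell_u$. We now show that, for solutions to \eqref{S}, this cannot happen while $\delta$ is small.

In the compactness arguments we divide solutions by positive constants. The resulting \emph{normalized solutions} solve \eqref{E} with right sides $\kappa uv^2$ and $\kappa vu^2$, for some $\kappa>0$. We assign to them the deficit of the original solution, so that \eqref{ode} and Proposition \ref{key} still hold. Convergence is meant as in Lemma \ref{lin}(iv).

\begin{Lemma}\label{ucp}
If normalized solutions $U_n$ converge to $(u,0)$, then the trace of $u$ is either zero or positive almost everywhere.
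\end{Lemma}

\begin{proof}
Assume that the trace is not zero and that its zero set has a density point, which we take as the centre. Since $T_u(1)>0$, Proposition \ref{key} gives $\delta_n(1)\ge\eta>0$ for large $n$. By \eqref{ode} and the monotonicity of $\delta_n$, in the limit $\ell_u(r)\ge cr^{-\eta}\ell_u(1)$ for $r\le1$. On the other hand, Lemma \ref{lin}(i) shows that $m_u(r)=o(\ell_u(r))$ as $r\to0$ at a density point. Lemma \ref{lin}(iii) then gives $\ell_u(r)=r^{-o(1)}$, a contradiction.
\end{proof}

\begin{Lemma}\label{down}
For every $\eta>0$ there is $\eps>0$ with the following property. If $U$ solves \eqref{E}, $\delta(r)\ge\eta$ and $v(0,r)\le\eps u(0,r)$, then $v(0,0)\le u(0,0)$.
\end{Lemma}

\begin{proof}
Otherwise there are solutions $U_n$ and radii $r_n$ with $\delta_n(r_n)\ge\eta$, such that $q_n(y)=v_n(0,y)/u_n(0,y)$ satisfies $q_n(0)>1$ and $q_n(r_n)\to0$. We replace $r_n$ by a minimum point of $q_n$ in $[0,r_n]$. These properties are preserved, and now $q_n'(r_n)\le0$. We rescale and normalize so that $r_n=1$ and $u_n(0,1)=1$, and call $\kappa_n$ the coupling constant.

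If $\kappa_n$ had a bounded subsequence, (F2) would give $q_n(0)\le C'q_n(1)\to0$ along it. Hence $\kappa_n\to\infty$. Along a subsequence, $U_n\to(u,0)$ and $\bar v_n=v_n/v_n(0,1)\to\bar v\in\cS$. By Caccioppoli's inequality for $\bar v_n$, the functions $\kappa_nu_n^2\bar v_n^2$ are bounded in $L^1_{loc}(\R^N)$. So $u\bar v=0$ almost everywhere on $\R^N$.

By \eqref{ode}, $\ell_u(r)\ge cr^{-\eta}$ for $r\le1$, so the trace of $u$ is not zero. By Lemma \ref{ucp} the trace of $\bar v$ vanishes, that is, $\bar v=y^{2s}$. Since $\ell_u'(1)<0$, we get
\[
\lim_{n\to\infty}\frac{q_n'(1)}{q_n(1)}=\partial_y\bar v(0,1)-\partial_yu(0,1)=-\ell_u'(1)>0,
\]
a contradiction.
\end{proof}

\begin{Lemma}\label{gap}
There is $\eps_0=\eps_0(N,s)\in(0,1)$ such that every solution to \eqref{E} satisfies $v\ge\eps_0u$ at all points of $\R^{N+1}_+$ where $y\partial_yu=su$.
\end{Lemma}

\begin{proof}
Otherwise there are normalized solutions $U_n\to(u,0)$ with $u(0,1)=1$ and $\partial_yu(0,1)=s$. In particular $u\ne y^{2s}$, so its trace is not zero. Fix $R>0$. By Proposition \ref{key}, the deficits at radius $1$ with centres in $B_R$ have a positive lower bound for large $n$. Moreover $v_n/u_n\to0$ uniformly on $B_R\times\{1\}$. By Lemma \ref{down}, $v_n\le u_n$ on $B_R$ for large $n$. Hence, for every smooth $\varphi\ge0$ supported in $\{|z|<R\}$,
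\[
0\le-\int y^a\nabla u_n\cdot\nabla\varphi=\kappa_n\int_{\R^N}u_nv_n^2\varphi\le\kappa_n\int_{\R^N}v_nu_n^2\varphi=-\int y^a\nabla v_n\cdot\nabla\varphi\longrightarrow0 .
\]
The even reflection of $u$ is therefore a nonnegative solution in $\R^{N+1}$. It is constant by (F1), which contradicts $\partial_yu(0,1)=s$.
\end{proof}

\begin{Proposition}\label{balance}
If $U$ solves \eqref{E} with $\alpha=\beta=0$, then $\tau\le C\delta$ at all radii.
\end{Proposition}

\begin{proof}
We claim that $y\partial_yu<su$ in $\{v<\eps_0u,\ y>0\}$. If not, by Lemma \ref{gap} this set has a connected component $O$ on which $y\partial_yu>su$. By (F2), $y\partial_yu\to0$ locally uniformly as $y\to0$, so $\overline O$ does not meet $\{y=0\}$. Thus $\psi=(\eps_0u-v)\mathbf 1_O$ is a nonnegative subsolution with zero trace. The computation leading to \eqref{green} now shows that $b_\psi$ is nondecreasing. But $0\le b_\psi\le b_u\le C\ell_u\to0$ at infinity. So $\psi=0$, a contradiction.

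Fix $r>0$. If $\eps_0\le\ell_v/\ell_u\le1/\eps_0$, the conclusion follows at once from Proposition \ref{key}. Otherwise, by symmetry, we may assume $\ell_v<\eps_0\ell_u$. The claim at the point $(0,r)$ reads $-r\ell_u'>s\ell_u$. By \eqref{basic}, $\ell_uT_u\ge c\ell^2$, and Proposition \ref{key} gives $\delta\ge c$. Since $\tau\le C$, the conclusion holds again.
\end{proof}

\subsection{A reverse monotonicity formula}
The next result is needed only for the pointwise bound. Set $\Lambda=2s/\gamma=2s(N+2s)/(1+2s)$.

\begin{Proposition}\label{reverse}
If $U$ solves \eqref{E} with $\alpha=\beta=0$, then $\tau(r)\le C(R/r)^\Lambda\tau(R)$ for $0<r\le R$.
\end{Proposition}

\begin{proof}
Fix $0\le\phi\in C_c^\infty(1,2)$ with $\int\phi(\rho)\dd\rho/\rho=1$. Write $\bar f(r)=\int f(\rho)\phi(\rho/r)\dd\rho/\rho$, and let $Q=(1+2s)\bar w-6s\bar I$ and $\mathcal E=\tau^{1+\nu/2}\ell^2$. We first prove that
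\begin{equation}\label{Q}
-rQ'\le\Lambda Q+C\mathcal E,\qquad c\tau\ell^2-C\mathcal E\le Q\le C\tau\ell^2 .
\end{equation}
By scaling we may take $r=1$. Let $\hat U=U-(\ell_u(1),\ell_v(1))y^{2s}$. Testing with $y^2\hat U$ times the square of a cut-off bounds $\int_{B_3^+}y^{a+2}|\nabla\hat U|^2$ by $C\int_{B_4^+}y^a|\hat U|^2$. Together with \eqref{cacc}, this gives
\begin{equation}\label{err}
\int_{B_3^+}y^a\big(|\hat U|+y|\nabla\hat U|\big)\big(|\hat U|+|\nabla\hat U|\big)\le C\mathcal E .
\end{equation}

Let $K(\rho)=\rho^{-N-2s}\int_{B_\rho^+}y^a|\nabla\hat U|^2$. We have $w-I=-\rho^{-N-1-2s}\int_{\partial^+B_\rho^+}y^aU\cdot\dot U$ and $\dot U=z\cdot\nabla\hat U-2s\hat U$. By \eqref{green} and \eqref{energy} respectively, both $w-I$ and $K+2I$ equal $2s(\ell_u(1)m_u+\ell_v(1)m_v)$, up to errors which are $O(\mathcal E)$ in $L^1(1,2)$ by \eqref{err}. Hence, at $r=1$,
\begin{equation}\label{wK}
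\bar w=\bar K+3\bar I+O(\mathcal E),\qquad\bar w'=\bar K'+3\bar I'+O(\mathcal E).
\end{equation}
In particular $Q=(1+2s)\bar K+3\bar I+O(\mathcal E)$. So $Q\le C\tau\ell^2$ by \eqref{cacc}, and $Q\ge w(2)-C\mathcal E\ge c\tau\ell^2-C\mathcal E$ by Proposition \ref{balance}.

Let $\psi=\phi(|z|)|z|^{-N-2s}$ and $X=\int\psi y^a|\nabla\hat U|^2=\bar K'+(N+2s)\bar K$. We multiply $L_a\hat U=0$ by $\psi y\partial_y\hat U$ and integrate over $\{y>t\}$. The boundary terms vanish along a sequence $t\to0$, since the energy is finite. Using \eqref{err}, we find
\[
\int\psi y^a\big(|\partial_y\hat U|^2-(1-s)|\nabla\hat U|^2\big)=O(\mathcal E),
\]
that is, $\int\psi y^a|\nabla_x\hat U|^2=sX+O(\mathcal E)$. Since $|\dot U|\le|z||\nabla_x\hat U|+y|\nabla\hat U|+2s|\hat U|$, the last identity in \eqref{mono} gives $-\bar w'\le2sX+6s\bar I+C\mathcal E$. By \eqref{wK},
\[
-Q'=-\bar w'-2s\bar K'+O(\mathcal E)\le2s(N+2s)\bar K+6s\bar I+C\mathcal E\le\Lambda Q+C\mathcal E,
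\]
because $\Lambda\ge2s$. This proves \eqref{Q}.

Thus there is $\tau_0>0$ such that, wherever $\tau\le\tau_0$, the function $q=Q/\ell^2$ satisfies $q\asymp\tau$ and $-rq'\le q(\Lambda+Cq^{\nu/2})$. Here we used $\ell'\le0$. For bounded $q$, a primitive of $1/(q(\Lambda+Cq^{\nu/2}))$ is $\Lambda^{-1}\log q+O(1)$. Integration proves the proposition when $\tau\le\tau_0$ on $[r,R]$. Otherwise let $\rho$ be the largest point of $[r,R]$ with $\tau(\rho)\ge\tau_0$. Either $\rho=R$, or the previous case applies on $[\rho,R]$. In both cases $\tau_0\le C(R/r)^\Lambda\tau(R)$, which suffices as $\tau(r)\le C$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T2}}
Let $0<r<R$. By Proposition \ref{balance}, \eqref{ode} and the monotonicity of $\delta$,
\begin{equation}\label{log}
T(R)\le C\delta(R)\ell(R)\le C\ell(r)\,\delta(R)\Big(\frac Rr\Big)^{-\delta(R)}\le\frac{C\ell(r)}{\log(R/r)} .
\end{equation}
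The mean of $u+v$ over $B_R$ is at most $CR^{2s}T(R)$.

For the pointwise bound, centre all quantities at $x\in B_R$ and let $\rho=R\min\{1,\tau(R)^{1/\Lambda}\}$. Proposition \ref{reverse} gives $\int_\rho^R\tau(t)\dd t/t\le C$, so $\ell(\rho)\le C\ell(R)$ by \eqref{basic}. By Lemma \ref{lin}(i),
\[
u(x)+v(x)\le C\rho^{2s}\ell(\rho)\le CR^{2s}T(R)^\gamma\ell(R)^{1-\gamma}.
\]
On the right we may move the centre back to the origin. By \eqref{log}, the result is at most $CR^{2s}\ell(r)/(\log(R/r))^\gamma$.

Taking $r=1$ we obtain \eqref{main}, since $\ell(1)\le C$ by Lemma \ref{harn}. Taking $r=\sqrt R$ we obtain the last assertion, since $\ell(r)\to\alpha+\beta=0$. \qed

\section{Equivariant solutions with controlled growth}\label{sec:equiv}

In this section $N=3$. We write $x=(x',x_3)\in\mathbb C\times\R$ and $\varphi=\arg x'$. We treat two symmetries at once:
\begin{enumerate}
\item[(R)] $g(x',x_3,y)=(e^{i\pi/k}x',x_3,y)$ with an integer $k\ge1$, and all functions are independent of $x_3$;
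\item[(S)] $g(x',x_3,y)=(e^{i\pi\vartheta}x',x_3+1,y)$ with $\vartheta\in\R$.
\end{enumerate}
A pair is \emph{equivariant} if $(u,v)\circ g=(v,u)$. Let $\Sigma$ be the set of $(j,\xi)\in\Z\times\R$ such that $e^{i(j\varphi+\xi x_3)}$ changes sign under $g$, with $\xi=0$ in case (R). For $r\ge1$ put
\[
\sigma(r)=\min_{(j,\xi)\in\Sigma}\sqrt{j^2+r^2\xi^2},\qquad\omega(r)=\sigma(r)^{-2s}.
\]
Then $\sigma\ge1$ is nondecreasing, and $\sigma\equiv k$ in case (R). We shall construct entire solutions for which $\tau$ is essentially $\omega$.

\subsection{Minimizers in a cylinder}
Let $D_r=\{|x'|^2+y^2<r^2,\ y>0,\ 0<x_3<1\}$, and let $D_r^0$ be its base on $\{y=0\}$. For $g$-invariant $F\ge0$ and $r\ge1$,
\begin{equation}\label{slab}
c\int_{B_r^+}F\le r\int_{D_r}F\le C\int_{B_{3r}^+}F,
\end{equation}
and the same holds on $\{y=0\}$. For $V=(V_1,V_2)$ define
\[
J_\mu(V;r)=\int_{D_r}y^a|\nabla V|^2+\int_{D_r^0}\big(V_1^2V_2^2-4s\mu(V_1+V_2)\big).
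\]

Given $\lambda>0$ and $R>0$, we minimize $J_\lambda(P[f];\infty)$ over the equivariant pairs $f\in H^s_{loc}(\R^3)$ which vanish for $|x'|\ge R$. The Dirichlet term is a multiple of
\[
\int_{\{0<x_3<1\}}\int_{\R^3}\frac{|f(x)-f(\tilde x)|^2}{|x-\tilde x|^{3+2s}}\dd\tilde x\dd x,
\]
so a minimizer exists by the direct method. Comparison with $(f_1^+,f_2^+)$ shows that every minimizer is nonnegative. By equivariance it solves $(-\Delta)^sf_1+f_1f_2^2=2s\lambda$, and the symmetric equation, in $\{|x'|<R\}$. The function $(R^2-|x'|^2)_+^s$ has constant fractional Laplacian there, so the comparison principle gives
\begin{equation}\label{barrier}
0\le f_i\le C\lambda(R^2-|x'|^2)_+^s .
\end{equation}
We call $U=\lambda y^{2s}(1,1)+P[f]$ a \emph{$(\lambda,R)$-minimizer}. It solves \eqref{E} for $|x'|<R$, positivity following from (F2). The even reflections of its components are continuous, nonnegative, and subsolutions where positive. Hence $u,v\in\cS$. The identity \eqref{energy} and the bounds \eqref{cacc} remain valid, since the trace of $\zeta\hat U$ vanishes for $|x'|\ge R$.

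Let $\hat U=U-\mu y^{2s}(1,1)$ with $\mu\in\R$. If $r<R$, and $V$ is equivariant and equals $\hat U$ for $|x'|^2+y^2\ge r^2$, then
\begin{equation}\label{locmin}
J_\mu(\hat U;r)\le J_\mu(V;r).
\end{equation}
For $\mu=\lambda$ this follows from minimality and Dirichlet's principle. By \eqref{null}, for given $V-\hat U$ the difference of the two sides does not depend on $\mu$.

Averaging $(u+v)/2$ in $\varphi$ and over $0<x_3<1$ gives a function of $(x',y)$, which lies in the class $\cS$ of dimension two. Let $\mu(r)$ be its coefficient $b$ from Lemma \ref{lin}(iii). Then
\begin{equation}\label{mu}
\mu'(r)=-c_1r^{-3-2s}\int_{D_r^0}(u+v),\qquad c_1=c_1(s)>0 .
\end{equation}
For $r\ge1$ we have $\mu\asymp\ell$ by Lemma \ref{lin}(i). Moreover $|\mu-\ell_u|+|\mu-\ell_v|\le CT$. Indeed, by \eqref{slab} and the first bound in Lemma \ref{lin}(ii), a weighted average of $\mu$ over $[r,2r]$ is within $CT(r)$ of $\ell(r)/2$. By \eqref{mu}, $\mu$ oscillates by at most $CT(r)$ on that interval. The same bound in Lemma \ref{lin}(ii) and the identity $\int_{B_r^+}y^av=\int_{g(B_r^+)}y^au$ give $|\ell_u-\ell_v|\le CT$.

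From now on, at a radius $r\ge1$ we take $\mu=\mu(r)$ in the definition of $\hat U$. Then \eqref{cacc} and \eqref{slab} give
\begin{equation}\label{cacc2}
\begin{gathered}
\int_{D_{3r}}y^a|\hat U|^2\le Cr^{4+2s}\tau^{1+\nu}\ell^2,\\
\int_{D_{3r}}y^a|\nabla\hat U|^2+\int_{D_{3r}^0}\big(u^2v^2+\mu(u+v)\big)\le Cr^{2+2s}\tau\ell^2 .
\end{gathered}
\end{equation}

\subsection{Two-sided bounds for the traces}

\begin{Lemma}\label{two}
Let $U$ be a $(\lambda,R)$-minimizer and $r\ge1$. Then
\[
\tau(r)\le C\omega(r)+C\big(r^{3s}\ell(r)\big)^{-2/3}.
\]
If $3r<R$, then also $\tau(r)\ge c\,\omega(r)$.
\end{Lemma}

\begin{proof}
Let $t=r/\sigma(r)\le r$, so that $t^{2s}=r^{2s}\omega$. The function $f=u-v=\hat u-\hat v$ changes sign under $g$. Expanding it in the exponentials indexed by $\Sigma$, for fixed $|x'|$ and $y$, we get $\int y^af^2\le t^2\int y^a|\nabla_xf|^2$ over $D_r^0\times(0,t)$. We combine this with the one-dimensional inequality
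\[
f(x,0)^2\le Ct^{2s}\int_0^ty^a\big(|\partial_yf|^2+t^{-2}f^2\big)\dd y
\]
and with \eqref{cacc2}. The result is $\int_{D_r^0}f^2\le Cr^{2+4s}\omega\ell T$. Also, $\int_{D^0_r}uv\le Cr^{2+s}\sqrt{\ell T}$ by \eqref{cacc2}. Since $(u+v)^2=f^2+4uv$,
\[
m(r)^2\le C\omega\ell T+Cr^{-3s}\sqrt{\ell T}.
\]
Let $m^*=\sup_{\rho\ge r}m(\rho)<\infty$. Then $T\le m^*$ on $[r,\infty)$, while $\omega$ and $\ell$ are nonincreasing. Taking the supremum over $[r,\infty)$ in the last inequality, we obtain $m^*\le C\omega(r)\ell(r)+Cr^{-2s}\ell(r)^{1/3}$. This proves the upper bound.

For the lower bound, let $(j,\xi)$ realize $\sigma(r)$ and let $F=\cos(j\varphi+\xi x_3)$. Fix a nonzero $0\le\psi\in C_c^\infty(1/2,1)$. The pair
\[
\Phi=\psi(|x'|/r)\,(1-y/t)^+\,(F^+,F^-)
\]
is equivariant and satisfies
\[
\Phi_1\Phi_2=0,\qquad\int_{D_{2r}}y^a|\nabla\Phi|^2\le Cr^2t^{-2s},\qquad\int_{D_r^0}(\Phi_1+\Phi_2)\ge cr^2 .
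\]
Let $\chi$ be a cut-off depending on $|x'|^2+y^2$, equal to $1$ in $D_{2r}$ and to $0$ outside $D_{3r}$. We apply \eqref{locmin} in $D_{3r}$ to $V=(1-\chi)\hat U+b\Phi$ with $b>0$. By \eqref{cacc2},
\[
0\le Cr^{2+2s}\tau\ell^2+Cb^2r^2t^{-2s}-cb\mu r^2 .
\]
Choosing $b$ a small multiple of $\mu t^{2s}$ gives $\mu^2\omega\le C\tau\ell^2$.
\end{proof}

\subsection{Normalization and passage to the limit}
We want to choose $\lambda$ so that $M\asymp1$. In case (S) we cannot rescale, since the pitch of $g$ is fixed. Minimizers need not be unique, so $M$ may jump as $\lambda$ varies. The next lemma bounds these jumps independently of $R$.

\begin{Lemma}\label{jump}
In case {\rm(S)}, assume
\begin{equation}\label{summable}
\int_1^\infty\omega(r)^{1+\nu/3}\frac{\dd r}r<\infty .
\end{equation}
There is $C_\vartheta$, depending only on $s$ and $\vartheta$, with the following property. If $R\ge48$ and $U_1,U_2$ are $(\lambda,R)$-minimizers with $M_1\le1$, then $M_2\le C_\vartheta$.
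\end{Lemma}

\begin{proof}
\emph{Step 1: one dyadic scale.} Let $1\le r<R/48$, write $\mu_i=\mu_i(r)$ and $\bar\tau=\max_i\tau_i(r)$, and assume $\mu_1\le\mu_2$. We claim that
\begin{equation}\label{onestep}
\frac{\mu_1(2r)}{\mu_1(r)}\le\frac{\mu_2(2r)}{\mu_2(r)}+C\bar\tau^{1+\nu/3}+C\frac{I_1(6r)}{h_1(6r)} .
\end{equation}
Put $F_i(\rho)=\mu_i^{-2}J_{\mu_i}(\hat U_i;\rho)$. By \eqref{cacc2}, the measure
\[
\mathsf e=\sum_{i=1,2}\mu_i^{-2}\Big(y^a|\nabla\hat U_i|^2\dd z+\big(u_i^2v_i^2+\mu_i(u_i+v_i)\big)\dd x\Big)
\]
has mass at most $Cr^{2+2s}\bar\tau$ on $D_{3r}\cup D^0_{3r}$.

Let $\rho\in[r,2r]$ and $0<\eta\le1/2$. Take cut-offs depending on $|x'|^2+y^2$, with gradients at most $C/(\eta r)$, as follows: $\chi_2$ is $1$ in $D_{\rho-\eta r}$ and $0$ outside $D_\rho$, while $\chi_1$ is $0$ in $D_\rho$ and $1$ outside $D_{\rho+\eta r}$. We apply \eqref{locmin} to $U_1$ with
\[
V=\chi_1\hat U_1+\frac{\mu_1}{\mu_2}\chi_2\hat U_2 .
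\]
Since $\mu_1\le\mu_2$, the quartic term has the favourable sign, and $\mu_1^{-2}J_{\mu_1}(V;\rho-\eta r)\le F_2(\rho-\eta r)$. Let $Z_\rho$ be the shell $D_{\rho+\eta r}\setminus D_{\rho-\eta r}$, together with its base. We obtain
\[
F_1(\rho)\le F_2(\rho)+C\mathsf e(Z_\rho)+C\eta^{-2}r^{2+2s}\bar\tau^{1+\nu}.
\]
Integrating in $\rho$ and choosing $\eta=c\bar\tau^{\nu/3}$ gives
\begin{equation}\label{F12}
\int_r^{2r}(F_1-F_2)\rho^{-3-2s}\dd\rho\le C\eta\bar\tau+C\eta^{-2}\bar\tau^{1+\nu}\le C\bar\tau^{1+\nu/3}.
\end{equation}

Let $\zeta=\int_r^{2r}\mathbf 1_{\{|x'|^2+y^2<\rho^2\}}\rho^{-3-2s}\dd\rho$. The variation $\zeta\hat U_i$ is equivariant, so \eqref{energy} holds with this $\zeta$ and with integrals over $\{0<x_3<1\}$. Estimating the term containing $\nabla\zeta$ by \eqref{cacc2}, we find
\[
\int_r^{2r}F_i\,\rho^{-3-2s}\dd\rho=-\frac{2s}{\mu_i}\int_{D_{2r}^0}\zeta(u_i+v_i)-\frac1{\mu_i^2}\int_{D_{2r}^0}\zeta u_i^2v_i^2+O(\bar\tau^{1+\nu/2}).
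\]
By \eqref{mu}, the first integral on the right equals $(\mu_i(r)-\mu_i(2r))/c_1$. By \eqref{slab}, the second term lies between $-CI_i(6r)/h_i(6r)$ and $0$. Inserting this in \eqref{F12} proves \eqref{onestep}.

\emph{Step 2: iteration.} Let $r_0=\min\{M_1^{-1/s},R/48\}\ge1$ and $r_j=2^jr_0$. Lemma \ref{harn} gives $r_0^{2s}\mu_1(r_0)\le C$, while $r_0^{2s}\mu_2(r_0)\ge cM_2$. So it suffices to bound $\mu_2(r_0)/\mu_1(r_0)$.

Let $n$ be the first index for which $r_n\ge R/48$ or $\mu_2(r_n)\le\mu_1(r_n)$. By \eqref{barrier}, $\mu_i(r)\asymp\lambda$ for $r\ge R/48$. So $\mu_2(r_n)\le C\mu_1(r_n)$ in both cases. We may thus assume $n\ge1$, and then $r_0=M_1^{-1/s}$. Since $\mu_2(2r)\ge c\mu_2(r)$, \eqref{onestep} gives, for $j<n$,
\[
\frac{\mu_2(r_j)}{\mu_1(r_j)}\le\Big(1+C\bar\tau(r_j)^{1+\nu/3}+C\frac{I_1(6r_j)}{h_1(6r_j)}\Big)\frac{\mu_2(r_{j+1})}{\mu_1(r_{j+1})} .
\]
It remains to sum the errors. For $j<n$ we have $r_j^{3s}\ell_i(r_j)\ge cM_1r_j^s=c2^{js}$ for both $i$. So $\bar\tau(r_j)\le C\omega(r_j)+C2^{-2js/3}$ by Lemma \ref{two}, and $\sum_{j<n}\bar\tau(r_j)^{1+\nu/3}\le C_\vartheta$ by \eqref{summable}. The first relation in \eqref{mono} holds for $U_1$ at radii below $R$. Hence
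\[
\sum_{j<n}\frac{I_1(6r_j)}{h_1(6r_j)}\le C\int_0^{R/4}\frac{I_1}{h_1}\frac{\dd r}r\le C\frac{E_1(R/4)}{H_1(R/4)}\le C,
\]
where the last step uses Caccioppoli's inequality and Lemma \ref{lin}(i).
\end{proof}

\begin{Proposition}\label{entire}
Assume {\rm(R)}, or {\rm(S)} with \eqref{summable}. There is an equivariant solution to \eqref{E} such that, for all $r\ge1$,
\begin{equation}\label{control}
c\,\omega(r)\le\tau(r)\le C\big(\omega(r)+r^{-2s/3}\big),\qquad\ell(r)\ge c\exp\Big(-C\int_1^r\omega(\rho)\frac{\dd\rho}\rho\Big).
\end{equation}
In case {\rm(R)} it has $M=1$. If $\int_1^\infty\omega(r)\dd r/r=\infty$, its trace solves \eqref{S}.
\end{Proposition}

\begin{proof}
Let $R\ge48$. If a $(\lambda,R)$-minimizer has $M\le1$, then Lemma \ref{harn} gives
\begin{equation}\label{lam}
2\lambda\le\ell(1)\le CM .
\end{equation}
In case (R), a $(1,R)$-minimizer $U$ therefore has $M\ge c$. The function $M^{-1}U(M^{-1/s}\,\cdot)$ is an $(M^{-3},M^{1/s}R)$-minimizer whose components have sum $1$ at the origin, and $M^{1/s}R\to\infty$ as $R\to\infty$.

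In case (S), fix $R$. Consider the set of $\lambda$ for which some minimizer has $M\le1$, and the set of $\lambda$ for which some minimizer has $M\ge1$. They cover $(0,\infty)$. They are nonempty by \eqref{barrier} and \eqref{lam}. They are closed, since limits of minimizers are minimizers and the convergence is uniform near the origin by (F2). Hence they intersect, and Lemma \ref{jump} provides a minimizer with $1\le M\le C_\vartheta$.

In both cases we have minimizers in arbitrarily large cylinders with $M\ge1$ bounded. By Lemma \ref{harn}, $\ell(1)\le CM^3$. By Lemma \ref{lin}(iv) and (F2), a subsequence converges locally uniformly to an equivariant solution to \eqref{E}, and $\ell$ and $T$ converge too. Since $r^{3s}\ell(r)\ge cr^s$, Lemma \ref{two} gives the bounds on $\tau$. The bound on $\ell$ follows from $\ell(1)\ge c$ and $-r\ell'/\ell\le C\tau$.

Finally, $T\ge c(\alpha+\beta)\omega$, whereas $\int_1^\infty T\dd r/r\le\int_1^\infty m\dd r/r<\infty$ by Lemma \ref{lin}(iii). So $\alpha=\beta=0$ if $\int_1^\infty\omega\dd r/r$ diverges.
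\end{proof}

\subsubsection{Proof of Theorem \ref{T3}}
Let $r\ge e$ and $k=\lceil(\log r)^{1/(2s)}\rceil$. In case (R) we have $\omega\equiv k^{-2s}\asymp1/\log r$. Proposition \ref{entire} gives a solution to \eqref{S} with $M=1$, $\ell(r)\ge c$ and $T(r)\ge c/\log r$. By Theorem \ref{T2}, $m\le C/\log r$ on $[r,\infty)$. Splitting the integral that defines $T$ at $Lr$, we get for every $L>1$
\[
\frac c{\log r}\le T(r)\le L^{3+2s}m(Lr)+\frac C{L\log r}.
\]
We fix $L=L(s)$ large and take $r=R/(2L)$. The mean of $u+v$ over $B_{R/2}\subset\R^3$ is then at least $cR^{2s}/\log R$. The solution depends only on $x'$, so it solves \eqref{S} in every dimension $N\ge2$. Its mean over $B_R\subset\R^N$ is at least a fixed multiple of the previous one. \qed

\section{Solutions with the critical growth rate}\label{sec:crit}

\subsection{The choice of the angle}
In case (S), $\Sigma$ consists of the pairs $(j,\pi(p-j\vartheta))$ with $j\in\Z$ and $p$ odd. Let $\vartheta=[0;a_1,a_2,\dots]$ have convergents $p_n/q_n$, so that $q_0=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. We recall from \cite{Kh} that $p_n$ and $p_{n+1}$ are coprime, that $q_n$ grows at least geometrically, and that
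\[
|q_n\vartheta-p_n|<\frac1{q_{n+1}},\qquad|j\vartheta-p|>\frac1{2q_n}\quad\text{if }|j|<q_n,\ (j,p)\ne(0,0).
\]
It follows that
\begin{align}
\sigma(r)&\ge q_n&&\text{for }r\ge q_n^2,\label{low}\\
\sigma(r)&\le4q_n&&\text{for }r\le q_{n+1},\text{ if }p_n\text{ is odd}.\label{up}
\end{align}

Given the function $\eps$ of Theorem \ref{T4}, we take $a_{n+1}=1$ except along a sequence $n_1<n_2<\dots$, where
\[
a_{n_i+1}=\big\lceil\exp(q_{n_i}^{2s})\big\rceil .
\]
The index $n_i$ is chosen inductively so that $p_{n_i}$ is odd and $\eps(q_{n_i})\le e^{-i^2}$. This is possible because one of any two consecutive numerators is odd.

\subsection{Proof of Theorem \ref{T4}}
By \eqref{low}, for every $t\ge1$,
\begin{equation}\label{blocks}
\int_{q_n^2}^{q_{n+1}^2}\omega^t\,\frac{\dd r}r\le2q_n^{-2st}\log(1+a_{n+1}).
\end{equation}
For $t>1$ the right side is at most $Cq_n^{-2s(t-1)}$, which is summable. So \eqref{summable} holds. By \eqref{up},
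\[
\int_{q_{n_i}}^{q_{n_i+1}}\omega\,\frac{\dd r}r\ge(4q_{n_i})^{-2s}\log a_{n_i+1}\ge c
\]
for every $i$, so $\int_1^\infty\omega\dd r/r=\infty$. Hence Proposition \ref{entire} gives a solution to \eqref{S} in $\R^3$ satisfying \eqref{control}.

By \eqref{low}, $\omega\to0$ at infinity. Therefore $\tau\to0$, and $\ell(r)=r^{-o(1)}$ by \eqref{basic}. Since $H\asymp r^{4s}\ell^2$, the growth rate is exactly $2s$.

Let $q_{n_i}\le r\le q_{n_{i+1}}$. Then \eqref{blocks} with $t=1$ gives $\int_1^r\omega\dd\rho/\rho\le Ci$. So $\ell(r)\ge ce^{-Ci}$, while $\eps(r)\le e^{-i^2}$. Thus $\ell(r)/\eps(r)\to\infty$, which is the first limit in the theorem.

Finally, let $R_i=q_{n_i+1}$. We have $\log R_i\ge q_{n_i}^{2s}$, so \eqref{up} and \eqref{control} give
\[
T(R_i)\ge c\,\omega(R_i)\ell(R_i)\ge c\,\frac{\ell(R_i)}{\log R_i}.
\]
Suppose that $m(r)\le K\eps(r)/\log r$ for some $K$ and all large $r$. The same bound then holds for $T(r)$, which is an average of $m$ over $[r,\infty)$. This contradicts $\ell(R_i)/\eps(R_i)\to\infty$, and proves the second assertion.

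For $N>3$ we regard the solution as independent of the remaining variables. This leaves $\ell$ unchanged, and the mean over $B_R\subset\R^N$ is at least a fixed multiple of the mean over $B_{R/2}\subset\R^3$. \qed

\end{document}
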